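\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newcommand{\LIS}{\mathsf{LIS}}

\begin{document}

\title{Erd\H{o}s-Szekeres Partitioning in Optimal Time\\ and Faster Dynamic Longest Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s-Szekeres partitioning problem asks to split a sequence of $n$ numbers into $O(\sqrt n)$ monotone subsequences. Mitzenmacher and Seddighin solved it in time $\tilde O(n^{1+\epsilon})$ with a dynamic algorithm for the longest increasing subsequence (\textsf{LIS}), and Gawrychowski and Janczewski brought the runtime down to $n\log^{O(1)}n$. We give a deterministic algorithm that runs in time $O(n\log n)$ and outputs at most $(1+o(1))\sqrt{2n}$ subsequences. The runtime is optimal for comparison-based algorithms, and the leading constant in the number of subsequences is optimal for any algorithm.

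One of our tools is a deterministic $(1+\epsilon)$-approximation algorithm for dynamic \textsf{LIS} with worst-case update time $O(\epsilon^{-3}\log^9 n)$. The best previous bound was $O(\epsilon^{-5}\log^{11}n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the longest increasing subsequence (\textsf{LIS}) problem, we are given an array $a=\langle a_1,\ldots,a_n\rangle$ and look for as many elements as possible whose values grow from left to right. Patience sorting finds them in time $O(n\log n)$, and no comparison-based algorithm is faster~\cite{Fredman}. In the dynamic version, elements are inserted and deleted at arbitrary positions, and an estimate of the solution must be available after each operation.

Mitzenmacher and Seddighin~\cite{MS} maintain a constant factor approximation with update time $\tilde O(n^\epsilon)$ and use it to partition a sequence into few monotone subsequences. Both results were later improved~\cite{KS,GJ}. In this work, we determine the complexity of the partitioning problem, and we also lower the update time for dynamic \textsf{LIS}. Table~\ref{table:results} compares the bounds.

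\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Guarantee & Runtime or update time & Reference\\
\hline
Partitioning & $2\lfloor\sqrt n\rfloor$ parts & $O(n^{1.5})$ & \cite{BF}\\
Partitioning & $\lfloor\sqrt{2n+1/4}-1/2\rfloor$ parts & $O(n^{1.5})$ & \cite{YCLZ}\\
Partitioning & $O_\epsilon(\sqrt n)$ parts & $\tilde O_\epsilon(n^{1+\epsilon})$ & \cite{MS}\\
Partitioning & $O(\sqrt n)$ parts & $n\log^{O(1)}n$ & \cite{GJ}\\
Partitioning & $(1+o(1))\sqrt{2n}$ parts & $O(n\log n)$ & Theorem~\ref{theorem:main}\\
\hline
Dynamic \textsf{LIS} & factor $(1/\epsilon)^{O(1/\epsilon)}$ & $\tilde O(n^\epsilon)$ & \cite{MS}\\
Dynamic \textsf{LIS} & factor $1+o(1)$ & $n^{o(1)}$ & \cite{KS}\\
Dynamic \textsf{LIS} & factor $1+\epsilon$ & $O(\epsilon^{-5}\log^{11}n)$ & \cite{GJ}\\
Dynamic \textsf{LIS} & factor $1+\epsilon$ & $O(\epsilon^{-3}\log^{9}n)$ & Theorem~\ref{theorem:dynamic}\\
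\hline
\end{tabular}
\caption{Previous bounds and ours. All update times hold in the worst case.}\label{table:results}
\end{table}

\subsection{Erd\H{o}s-Szekeres partitioning problem}
By the theorem of Erd\H{o}s and Szekeres~\cite{ES}, $n$ distinct numbers always contain a monotone subsequence of length at least $\sqrt n$. Removing such subsequences one after another exhausts the input in $O(\sqrt n)$ steps. Brandst\"adt and Kratsch~\cite{BK} show that the number of monotone subsequences needed in the worst case is exactly $\lfloor\sqrt{2n+1/4}-1/2\rfloor$.

The Erd\H{o}s-Szekeres partitioning problem is to compute a partition into $O(\sqrt n)$ monotone subsequences. Its decision tree complexity is $\Theta(n\log n)$: sorting reveals all that there is to know, and a matching lower bound is given in~\cite{GJ}. For two decades the best runtime was the $O(n^{1.5})$ of Bar-Yehuda and Fogel~\cite{BF}, and Gr{\o}nlund and Pettie~\cite{GP} list the problem among those with a large gap between the two measures. Dynamic \textsf{LIS} algorithms reduced the gap to $n^\epsilon$~\cite{MS}, to $n^{o(1)}$~\cite{KS}, and to a power of $\log n$~\cite{GJ}. (The bound stated in~\cite{GJ} for initializing their data structure is already $O(n\log^6n)$.) We close it.

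\begin{theorem}\label{theorem:main}
There is a deterministic algorithm that, in time $O(n\log n)$, partitions any sequence of $n$ distinct numbers into at most $\bigl(1+O(\log^{-1/4}n)\bigr)\sqrt{2n}$ monotone subsequences.
\end{theorem}

The same algorithm gives the entire tradeoff between the two kinds of subsequences.

\begin{theorem}\label{theorem:tradeoff}
Given a sequence of $n$ distinct numbers and any $k>0$, one can deterministically in time $O(n\log n)$ partition the sequence into at most $\bigl(1+O(\log^{-1/4}n)\bigr)k$ decreasing subsequences and at most $\bigl(1+O(\log^{-1/4}n)\bigr)n/k$ increasing subsequences.
\end{theorem}

\begin{remark}
Neither the runtime of Theorem~\ref{theorem:main} (for comparison-based algorithms) nor the constant $\sqrt2$ can be improved; see Appendix~\ref{sec:lower}. We do not know how to remove the lower-order term in time $O(n\log n)$. Appendix~\ref{sec:exact} observes that the exact bound of~\cite{BK} can be met in time $n^{1+o(1)}$. The constants hidden in Theorems~\ref{theorem:main} and~\ref{theorem:tradeoff} are very large.
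\end{remark}

\subsection{Related Work}
The closest work is that of Gawrychowski and Janczewski~\cite{GJ}. For geometrically growing lengths, they store a family of non-nested intervals, each with an increasing subsequence inside it, and they show that few of the intervals need to contain any one coordinate. Our dynamic algorithm uses families of the same kind. It differs in how a family is repaired after an update: we splice implicitly stored subsequences and never scan their elements. The exchange argument behind the splice is the standard one that proves the Monge property of range \textsf{LIS} values (see~\cite{Tiskin}).

Kociumaka and Seddighin~\cite{KS} maintain the exact \textsf{LIS} with high probability in time $\tilde O(n^{2/3})$ per update. To do so, they group consecutive layers of patience sorting. We use this grouping in Section~\ref{sec:partition}, together with the idea of Mitzenmacher and Seddighin~\cite{MS} of solving separate instances inside the rows and the columns of a grid. The stopping rule that yields the constant $\sqrt2$ follows the greedy argument of~\cite{BK}, which Yang \textit{et al.}~\cite{YCLZ} implement in time $O(n^{1.5})$.

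\subsection{Preliminaries}
The input numbers are distinct and are accessed only through comparisons. All other computation is on words of $O(\log n)$ bits. Logarithms are in base 2.

After sorting, the input is a set $P$ of integer points in $[0,N)^2$ with distinct $x$-coordinates and distinct $y$-coordinates, where $N=2^h$ is the smallest power of two that is at least $n$. We call an increasing subsequence a \textit{chain} and a decreasing subsequence an \textit{antichain}. The $i$'th \textit{layer} consists of the points at which the longest chain ending there has length $i$. The layers partition $P$ into $\LIS(P)$ antichains, and patience sorting finds them in time $O(n\log n)$.

A \textit{dyadic interval} is an interval $[i2^j,(i+1)2^j)\subseteq[0,N)$ with integers $i,j\ge0$. A \textit{strip} is a dyadic interval of the $x$-axis. The strips form a binary tree of height $h$. Two dyadic intervals are nested or disjoint, which implies the following.

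\begin{observation}\label{obs:dyadic}
If an endpoint of a dyadic interval $I$ lies strictly between the endpoints of a dyadic interval $\gamma$, then $I\subseteq\gamma$.
\end{observation}

Rectangles are products of half-open intervals. We identify the point $(x,y)$ with the square $[x,x+1)\times[y,y+1)$. A sequence of rectangles is a \textit{chain} if each lies entirely above and entirely to the right of the previous one. The weight of a chain of weighted rectangles is the sum of their weights.

\section{Summary of the Results and Techniques}\label{sec:results}
Like the earlier algorithms, ours removes long chains until the \textsf{LIS} is small and then outputs the layers of what is left. The earlier algorithms pay for one update of a dynamic \textsf{LIS} structure on $n$ elements per removed point. We can pay only $O(\log n)$. We therefore run dynamic \textsf{LIS} only on sets of polylogarithmic size, and we connect their solutions by a global structure that changes only $n/\log^{c}n$ times, for a large constant $c$. Throughout, we are free to \textit{discard} $O(n/\log n)$ inconvenient points, since a recursive call partitions them into $o(\sqrt n)$ subsequences.

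\subsection{Box Covering}
Cut every strip horizontally into blocks of at most $b$ points, and call a union of polylogarithmically many consecutive blocks a box. There are only $\tilde O(n/b)$ boxes. A chain of points can be covered by boxes, but neighboring boxes of the cover may overlap in their $y$-ranges, so the cover need not be a chain of boxes. Our main combinatorial result, proved in Section~\ref{sec:cover}, is that this hardly matters once a few points are discarded.

\vspace{0.2cm}
{\noindent\textbf{Lemma}~\ref{lemma:cover}, [restated informally]. \textit{Put weights on the boxes so that every chain of boxes weighs at most $K$. After discarding $O(n/\log^2n)$ points, every chain can be covered by boxes of total weight $(1+O(\log^{-2}n))K$.}}
\vspace{0.2cm}

In Section~\ref{sec:peeling} we apply this to boxes of all sizes. The smallest boxes have polylogarithmically many points, and the weight of such a box is an estimate of its \textsf{LIS}, supplied by an oracle. The weight of a larger box is that of the best chain of smaller boxes inside it. An estimate is replaced only when it has fallen noticeably, so the total number of changes is far below $n$.

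\subsection{Two Passes}
A point lies in small boxes of $\Theta(\log n)$ different strips, and we cannot afford a dynamic \textsf{LIS} structure for each of them. In Section~\ref{sec:partition} we therefore run the procedure twice. The first pass uses an oracle that only tests boxes for emptiness, and it brings the \textsf{LIS} down to $\tilde O(\sqrt n)$. With so few layers, we can put every point in just two \textit{clusters} of polylogarithmic size so that the boxes that matter lie inside clusters. The second pass keeps one dynamic \textsf{LIS} structure per cluster.

\subsection{Dynamic \textsf{LIS}}
The structure of a cluster must answer queries about arbitrary rectangles. We build such a structure in Section~\ref{sec:dynamic}, and it also improves the best known update time.

\vspace{0.2cm}
{\noindent\textbf{Theorem}~\ref{theorem:dynamic}, [restated informally]. \textit{Dynamic \textsf{LIS} can be approximated within a factor $1+\epsilon$ with worst-case update time $O(\epsilon^{-3}\log^9n)$.}}

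\section{Box Covering}\label{sec:cover}
In this section and the next, $P$ is any set of points in $[0,N)^2$ with distinct coordinates, and $h=\log N$ exceeds a suitable absolute constant. We fix
$$q=h^8,\qquad J=4q,\qquad \eta=h^{-3}.$$

Let $b\le N$ be a power of two and let $v$ be a strip of width at least $b$. The \textit{$b$-blocks} of $v$ are the maximal dyadic intervals $\gamma$ such that $v\times\gamma$ contains at most $b$ points of $P$. We refer to these points as the points of the block. A \textit{$b$-box} is a rectangle $v\times I$, where $I$ is a union of at most $J$ consecutive $b$-blocks of $v$. It contains at most $Jb$ points. A block belongs to at most $J^2$ boxes of its strip.

The $b$-blocks of a strip partition $[0,N)$, and a strip of width $b$ has only one. The partition gets coarser when we pass from a strip to its child, and also when we double $b$. If $v$ contains $n_v$ points, then at most $hn_v/b$ dyadic intervals hold more than $b$ of them, so $v$ has at most $1+hn_v/b$ blocks. Summing over the strips gives the following.

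\begin{observation}\label{obs:count}
The total number of $b$-blocks is $O(Nh^2/b)$.
\end{observation}

Our algorithms remove points, either by putting them into an output chain or by discarding them. A point is \textit{live} until it is removed. \textbf{Blocks and boxes are defined by all of $P$ and never change.} For a strip $v$, the rectangle $v\times[a,a')$ is \textit{anchored} if each of $a$ and $a'$ is an endpoint of some dyadic interval $I$ such that $v\times I$ contains a live point. Every live point is anchored. Removing points can only destroy this property.

\begin{lemma}\label{lemma:cover}
Let $b\ge2$, and call the points of $P$ and the $(b/2)$-boxes \emph{items}. Suppose that every $b$-box $R$ has a non-negative weight $\omega(R)$ that is a multiple of $1/h$, and that the largest weight $K$ of a chain of $b$-boxes is at most $N^2$. Given the blocks and the weights, we can in time $(N/b)h^{O(1)}$ select blocks with $O(N/h^2)$ points in total such that the following holds after these points are discarded.

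For every chain of anchored items, there is a family of anchored $b$-boxes of total weight at most $(1+4/h^2)K$ such that every item of the chain is contained in a box of the family.
\end{lemma}
\begin{proof}
Block and box mean $b$-block and $b$-box. Let $d(x,y)$ be the largest weight of a chain of boxes inside $[0,x)\times[0,y)$. This function is non-decreasing in both arguments, takes values in $[0,K]$, and satisfies
\begin{equation}\label{eq:potential}
\omega\bigl([x,x')\times[y,y')\bigr)\le d(x',y')-d(x,y)
\end{equation}
for every box. For an interval $I=[y,y')$, write $d_\xi(I)=d(\xi,y')-d(\xi,y)$.

\paragraph{The selected blocks.}
Let $u$ be a strip with $m_u>J$ blocks, let $v=[x,x')$ be a child of $u$, and let $\gamma$ be a block of $v$. Then $\gamma$ is a union of blocks of $u$. Let $\gamma^\downarrow$ and $\gamma^\uparrow$ be the unions of the $q$ blocks of $u$ directly below and directly above $\gamma$ (or of as many as there are). We call $\gamma$ \textit{good} if
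\begin{itemize}
\item[(a)] it consists of at most $q$ blocks of $u$, and
\item[(b)] $d_\xi(\gamma)\le\eta\, d_\xi(\gamma^\downarrow)$ and $d_\xi(\gamma)\le\eta\, d_\xi(\gamma^\uparrow)$ for both $\xi=x$ and $\xi=x'$.
\end{itemize}
For all such $u$ and $v$, we select the blocks that are not good. This requires $O(Nh^2/b)$ values of $d$. The usual left-to-right sweep with a search tree computes them in time $O(h)$ per box and per value.

At most $m_u/q$ blocks of $v$ violate (a). Now fix $\xi$ and consider the blocks with $d_\xi(\gamma)>\eta\,d_\xi(\gamma^\downarrow)$. Divide the blocks of $u$ into $\lceil m_u/q\rceil\le2m_u/q$ batches of at most $q$ consecutive blocks, and assign each $\gamma=[y,y')$ to the batch that contains $y$. For a batch that starts at $y_0$, put $\phi(z)=d(\xi,z)-d(\xi,y_0)$. Since $[y_0,y)\subseteq\gamma^\downarrow$, a violating block of this batch has
$$\phi(y')>(1+\eta)\,\phi(y).$$
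Going upward, the first violation makes $\phi$ at least $1/h$, and each later one multiplies it by more than $1+\eta$. As $\phi\le N^2$, a batch has $O(h/\eta)=O(h^4)$ violations. The condition on $\gamma^\uparrow$ is symmetric. Hence we select $O(m_uh^4/q)$ blocks of $v$. By Observation~\ref{obs:count}, all selected blocks together have $O(b\cdot(Nh^2/b)\cdot h^4/q)=O(N/h^2)$ points.

\paragraph{The covering family.}
Discard these points and fix a non-empty chain of anchored items. For a strip $v=[x,x')$ that contains the $x$-range of at least one of its items, let $\sigma_v=[a_v,a'_v)$ be the smallest interval that contains the $y$-ranges of all such items, and let
$$\Delta(v)=d(x',a'_v)-d(x,a_v).$$
For pairwise disjoint strips, the rectangles $v\times\sigma_v$ form a chain. By the monotonicity of $d$,
\begin{equation}\label{eq:telescope}
\textstyle\sum_v\Delta(v)\le K\qquad\text{for any set of pairwise disjoint strips.}
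\end{equation}

We walk down the tree of strips from the root, ignoring the strips that contain no item. If $\sigma_v$ meets more than $J$ blocks of $v$, we \textit{split} $v$ and go on to its children. Otherwise, we \textit{stop} at $v$. A strip of width $b$ is never split. Neither is a strip that is the $x$-range of an item: that item is the only one in the strip, and its at most $J$ $(b/2)$-blocks meet at most $J$ $b$-blocks. Thus every item lies in a strip at which we stop.

For such a strip $v$, let $[\underline a,\overline a)$ be the union of the blocks that meet $\sigma_v$, and put the box $R_v=v\times[\underline a,\overline a)$ into the family. If $\underline a=a_v$, then the dyadic interval that anchors the bottom of the first item in $v$ also anchors the bottom of $R_v$. Otherwise, $a_v$ lies strictly inside the lowest block $\gamma$ of $R_v$. By Observation~\ref{obs:dyadic}, $\gamma$ contains that dyadic interval, so \textit{$\gamma$ has a live point} and anchors the bottom of $R_v$ itself. The top is symmetric, so $R_v$ is anchored.

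\paragraph{The weight of the family.}
If we stop at the root, the family is a single box and weighs at most $K$. Otherwise, let $v=[x,x')$ be a strip at which we stop and let $u$ be its parent. By~\eqref{eq:potential},
$$\omega(R_v)\le\Delta(v)+\bigl(d(x,a_v)-d(x,\underline a)\bigr)+\bigl(d(x',\overline a)-d(x',a'_v)\bigr).$$
We claim that each of the last two terms is at most $\eta\Delta(u)$. By symmetry, consider the first, and assume that $\underline a\neq a_v$. The term is at most $d_x(\gamma)$, where $\gamma$ is the lowest block of $R_v$. We saw that $\gamma$ has a live point, and $u$ has more than $J$ blocks, so $\gamma$ is good. The interval $\sigma_u$ meets $\gamma$, and it meets more than $4q$ blocks of $u$. By (a), at most $q$ of them lie in $\gamma$, so at least $q+1$ lie on the same side of $\gamma$. Therefore $\sigma_u$ contains $\gamma^\downarrow$ or $\gamma^\uparrow$, and (b) gives
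$$d_x(\gamma)\le\eta\,d_x(\sigma_u)\le\eta\,\Delta(u).$$
This proves the claim. A split strip has two children, so the family weighs at most
$$\sum_{\text{we stop at }v}\Delta(v)+4\eta\sum_{u\text{ is split}}\Delta(u).$$
We apply~\eqref{eq:telescope} to the first sum, and to each of the at most $h$ depths of the tree in the second. The total is at most $(1+4\eta h)K=(1+4/h^2)K$.
\end{proof}

\section{From Small Boxes to Long Chains}\label{sec:peeling}
Let $B$ be the smallest power of two that is at least $h^c$, and let $D=JB$. The exponents in all terms $h^{O(1)}$ below are independent of $c$. We choose the constant $c$ so large that every term $(N/B)h^{O(1)}$ is $O(N/h)$, and we assume that $h$ is large enough for $D\le N$. We call the $B$-boxes \textit{small}. A small box contains at most $D$ points. For a box $R$, we write $\LIS(R)$ for the length of the longest chain of live points in $R$.

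Let $\rho\in[1,D]$ be a multiple of $1/h$. An \textit{oracle with ratio $\rho$} comes with a fixed set of small boxes that it \textit{serves}, and it supports two operations. It can be told that a point is removed. It can also be queried with a served box $R$, in which case it returns the length $\ell$ of a chain of live points in $R$ such that $\LIS(R)\le\rho\ell$. On request, it lists this chain in time $O(1+\ell)$.

\begin{lemma}\label{lemma:peeling}
Suppose that we are given $P$, a subset of initially live points, and an oracle with ratio $\rho$. Suppose also that every chain of small boxes has at most $U$ boxes that contain a live point and are not served. There is a procedure that works in rounds $j=0,1,\ldots$. At the start of round $j$, it announces an integer $K_j\ge0$. We may then stop it, and must do so if $K_j=0$. Otherwise, it outputs and removes a (possibly empty) chain of live points. If we stop it at the start of round $t$, then:
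\begin{itemize}
\item[(i)] $K_0+\cdots+K_{t-1}\le\rho|P|+O(\rho N/h)$;
\item[(ii)] it discards $O(N/h)$ points, and the points that are live at the end have no chain longer than $(1+O(1/h))(\rho K_t+DU)$;
\item[(iii)] it takes time $O(Nh)$ plus $O(N)$ oracle operations.
\end{itemize}
\end{lemma}
\begin{proof}
We first list the points of every strip in the order of their $y$-coordinates, in time $O(Nh)$ by merging. For $b=B,2B,\ldots,N$, we find the $b$-blocks top-down by binary search in these lists. Every point gets a pointer to each of its at most $h+1$ $B$-blocks.

\paragraph{The hierarchy.}
Call a $b$-block \textit{sparse} if it has at most $b/J$ points. We discard the points of all sparse blocks, for all $b\ge B$. By Observation~\ref{obs:count}, there are $O(Nh^3/J)=O(N/h)$ of them. Call a box \textit{active} if one of its blocks is not sparse. From now on, every box with a live point is active.

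We maintain a weight $w(R)$ for every box. For a served small box, it is initially the answer to a query. For any other small box, it is 0. For a $b$-box with $b>B$, it is the largest weight of a chain of $(b/2)$-boxes inside $R$, and we store such a chain without its boxes of weight 0. Weights will only decrease. A box of positive weight contains a point that was live at this initialization, so boxes that are not active always have weight 0. Also, $w(R)\le|P\cap R|$.

A $b$-box has at most $Jb$ points, and each of them is in at most $h+1$ $(b/2)$-blocks. So it contains at most $2(h+1)J^2$ $(b/2)$-blocks that are not sparse, and hence $h^{O(1)}$ active $(b/2)$-boxes. Conversely, a non-empty rectangle is contained in at most $(h+1)J^2$ $b$-boxes, which we can find by binary search. Therefore, in time $(N/B)h^{O(1)}$, we can list the active $(b/2)$-boxes inside every $b$-box and compute all weights by dynamic programming. When the weight of a small box changes, we recompute the boxes that contain it, from small to large, in time $h^{O(1)}$.

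\paragraph{Checks.}
To \textit{check} a served box $R$, we query it. If the answer $\ell$ is less than $(1-1/h)w(R)$, we set $w(R)=\ell$ and call this a \textit{drop}. Since $\LIS(R)$ never grows, a served box satisfies
\begin{align}
\LIS(R)&\le\rho\,w(R)&&\text{at all times},\label{eq:upper}\\
\LIS(R)&\ge(1-1/h)\,w(R)&&\text{right after its initialization and each of its checks}.\label{eq:lower}
\end{align}
Weights are integers between 0 and $N$, so a box has $O(h^2)$ drops. Hence both the number of drops and the time spent on them are $(N/B)h^{O(1)}$.

Let $\tau=J^3$. Every $B$-block counts the points removed from it since the initialization, which costs $O(h)$ per removed point. Whenever the count reaches a multiple of $\tau$, we check the served boxes to which the block belongs. This causes at most $(h+1)NJ^2/\tau\le N$ checks.

\paragraph{The rounds.}
The only $N$-box is the whole square, and we announce its weight as $K_j$. If the round takes place, we follow the stored chains down to a chain of small boxes with positive weights that sum to $K_j$. This takes time $O(h)$ per small box. We say that these boxes are \textit{used}. We check each of them and list the chain that the oracle finds. Finally, we output the concatenation of these chains and remove its points.

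Consider a use of a box $R$. Let $w$ be its weight at the start of the round and let $\ell$ be the answer of the oracle. If there is no drop, then $(1-1/h)w\le\ell$. If there is a drop, note that $R$ has lost at most $J\tau$ points since its previous check or initialization. Thus~\eqref{eq:lower} gives $(1-1/h)w\le\LIS(R)+J\tau\le\rho\ell+J\tau$. Summing over all uses,
$$(1-1/h)(K_0+\cdots+K_{t-1})\le\rho|P|+J\tau\cdot(N/B)h^{O(1)}\le\rho|P|+O(N/h),$$
which proves (i). Every use removes a point or causes a drop, so there are $O(N)$ uses. The cost so far is therefore within the bound of (iii).

\paragraph{Stopping.}
When we are told to stop, we freeze $w$ and make no more checks. We define new weights $\hat w$, which depend on the current live points. A box that is not anchored has $\hat w(R)=0$. An anchored small box has $\hat w(R)=w(R)$. For an anchored $b$-box with $b>B$, $\hat w(R)$ is the largest $\hat w$-weight of a chain of $(b/2)$-boxes inside $R$. By induction on $b$, we have $\hat w\le w$, and $\hat w$ can only decrease when points are discarded.

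For $b=N,N/2,\ldots,2B$ in this order, we apply Lemma~\ref{lemma:cover} with $\omega$ equal to the current $\hat w$. Let $\hat K_b$ be the largest $\hat w$-weight of a chain of $b$-boxes once all sizes larger than $b$ are processed. Then $\hat K_N\le K_t$. After size $b$ is processed, take a chain of $(b/2)$-boxes with positive weights that attains $\hat K_{b/2}$. Its boxes are anchored, so the lemma covers it by anchored $b$-boxes of total $\omega$-weight at most $(1+4/h^2)\hat K_b$. Each covering box $R$ was anchored before this step too, so the part of the chain inside $R$ weighs at most $\omega(R)$. Hence $\hat K_{b/2}\le(1+4/h^2)\hat K_b$, and after at most $h$ steps,
$$\hat K_B\le(1+O(1/h))K_t.$$

We apply Lemma~\ref{lemma:cover} once more, with $b=B$. Now $\omega(R)$ is $\rho\hat w(R)$ if $R$ is served, $D$ if $R$ is not served and has a live point, and 0 otherwise. A chain of small boxes weighs at most $\rho\hat K_B+DU$, and also at most $D|P|\le N^2$. By~\eqref{eq:upper}, every anchored small box has $\LIS(R)\le\omega(R)$. Any chain of the remaining live points is a chain of anchored items, so its length is at most $(1+4/h^2)(\rho\hat K_B+DU)$. The at most $h+1$ applications discard $O(N/h)$ points in total. This proves (ii).

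To implement this phase, we build at its start a balanced tree over the live points of each strip, in total time $O(Nh)$. Each of the $O(N/h)$ discards updates these trees in time $O(h^2)$. A coordinate is an endpoint of $O(h)$ dyadic intervals, so we can test in time $O(h^2)$ whether a box is anchored and whether it has a live point. All the computations of $\hat w$ and all the selections of Lemma~\ref{lemma:cover} thus take time $(N/B)h^{O(1)}$. This completes the proof of (iii).
\end{proof}

\section{$1+\epsilon$ Approximation for \textsf{LIS} with Update Time $O(\epsilon^{-3}\log^9n)$}\label{sec:dynamic}
This section is independent of the previous two. We consider a changing set of points with distinct integer $x$-coordinates in $[0,2^g)$, where $g\ge1$, and with distinct $y$-coordinates from any ordered set. Strips are the dyadic subintervals of $[0,2^g)$. The \textit{bottom} and the \textit{top} of a chain are its smallest and largest $y$-coordinates, and its \textit{span} is the closed interval between them. We store chains in persistent balanced trees. Searching, splitting, and concatenating then take time $O(g)$ and leave the original chains intact.

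\begin{lemma}\label{lemma:exchange}
Let $a\le z$, let $Q$ be a chain, and let $S$ be a possibly empty chain with $y$-coordinates in $[a,z]$. In time $O(g^2)$, we can split them as $Q=Q_1Q_2$ and $S=S_1S_2$ such that $S_1Q_2$ is a chain with no point below $a$, and $Q_1S_2$ is a chain with no point above $z$.
\end{lemma}
\begin{proof}
Let $S=\langle s_1,\ldots,s_m\rangle$. Let $\alpha_i$ and $\beta_i$ count the points of $Q$ strictly to the left of $s_i$ and strictly below $s_i$, respectively. Put $\alpha_0=0$ and $\alpha_{m+1}=|Q|$. Let $\beta_0$ and $\beta_{m+1}$ count the points of $Q$ with $y<a$ and with $y\le z$, respectively. Since $\alpha_0\le\beta_0$ and $\alpha_{m+1}\ge\beta_{m+1}$, binary search finds an $i$ with
$$\alpha_i\le\beta_i\le\beta_{i+1}\le\alpha_{i+1}.$$
Split $S$ after $i$ points and $Q$ after $\beta_{i+1}$ points. The points of $Q_1$ have $y\le z$, and if $i<m$, they are below and to the left of $s_{i+1}$. The points of $Q_2$ have $y\ge a$, and if $i>0$, they are above and to the right of $s_i$.
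\end{proof}

\begin{lemma}\label{lemma:dynamic}
For any $0<\epsilon\le1$, there is a deterministic data structure that inserts and deletes points in worst-case time $O(\epsilon^{-3}g^7)$. Given a rectangle, it finds in time $O(\epsilon^{-2}g^6)$ a chain inside it whose length is within a factor $1+\epsilon$ of the optimum. The chain is returned as a balanced tree.
\end{lemma}
\begin{proof}
Let $1/\delta$ be the smallest power of two that is at least $12g/\epsilon$, and let $\lambda=1+\delta$. Then $\lambda^{6g}\le1+\epsilon$. The \textit{thresholds} are the numbers $i2^j$ with integers $i,j$ and $1/\delta\le i<2/\delta$. Consecutive thresholds differ by a factor of at most $\lambda$, and $O(g/\delta)$ of them lie in $[1,2^g]$.

For every strip $v$ and threshold $\ell$, we keep a list $F_{v,\ell}$ of chains in $v$, each of length at least $\ell$. No span in the list contains another, so one search tree orders the list by bottom and by top at once. A chain is \textit{represented} if its span contains the span of a member of the list. We maintain the following invariant.
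\begin{quote}
If $v$ has width $2^t$, then every chain in $v$ of length at least $\lambda^{3t}\ell$ is represented in $F_{v,\ell}$.
\end{quote}
All thresholds $\ell\le1$ share one list, which holds every point of $v$ as a chain of length one. The lists with $\ell>2^g$ are empty, and so are those with $\ell>1$ for strips of width one. A strip is created when it first receives a point.

To \textit{add} a chain to a list, we do nothing if it is already represented. Otherwise, we insert it and delete the members whose spans contain its span. These members are consecutive, so this takes time $O(g)$. Represented chains remain represented.

A \textit{lookup} in a strip $v$ of width $2^t$ takes a length $r>0$ and a strict or non-strict upper bound on the top. It searches the list of the smallest threshold that is at least $r$ for the highest member that obeys the bound. This takes time $O(g)$. By the invariant, if some chain $C$ in $v$ of length at least $\lambda^{3t+1}r$ obeys the bound, then the lookup finds a chain of length at least $r$ whose bottom is no lower than that of $C$.

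\paragraph{Updates.}
Suppose that a point with $y$-coordinate $z$ is inserted or deleted. We repair the strips that contain it, from narrow to wide. The shared lists are updated directly. Fix a strip $v$ of width $2^t>1$ and a threshold $\ell\in(1,2^g]$. We first delete from $F_{v,\ell}$ the members whose spans contain $z$, which again are consecutive. Now all members consist of current points, and the invariant still holds for the chains whose spans avoid $z$. It remains to represent the chains in $v$ of length at least $\lambda^{3t}\ell$ whose spans contain $z$. We call them \textit{demands}.

Put $r=\lambda\ell$. For a value $y$, we compute a chain $Q(y)$ as follows. For each $i=0,1,\ldots,1/\delta$, look up a chain of length $i\delta r$ with top at most $y$ in the right child of $v$, and then a chain of length $r-i\delta r$ below it in the left child. (A lookup for length 0 returns the empty chain and leaves the bound unchanged.) Among the concatenations found, $Q(y)$ is one with the highest bottom. This takes time $O(g/\delta)$, and $|Q(y)|\ge\lambda\ell$. Moreover,
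\begin{equation}\label{eq:join}
\text{if a demand $C$ has top at most $y$, then $Q(y)$ exists and its bottom is no lower than that of $C$.}
\end{equation}
To see this, let $\mu=\lambda^{3t-2}$ be the factor lost by a lookup in a child. Then $|C|\ge\mu(r+\delta r)$. Take the largest $i\le1/\delta$ such that $C$ has at least $\mu i\delta r$ points in the right child. It has at least $\mu(r-i\delta r)$ points in the left child, so this $i$ gives a suitable concatenation.

The repair keeps values $a\le z\le y^*$ and a chain $S$ in $v$ with $y$-coordinates in $[a,z]$, such that every demand that is not yet represented has bottom at most $a$ and top at most $y^*$. Initially, $a=z$, $y^*=\infty$, and $S$ is empty. An iteration works as follows.

Let $y_1<\cdots<y_m$ be the $y$-coordinates in $[z,y^*]$ of the points in $v$; we access them by rank in the shared list. To \textit{probe} $i$, we compute $Q=Q(y_i)$ and apply Lemma~\ref{lemma:exchange}. The probe \textit{succeeds} if $Q$ exists and $|S_1Q_2|\ge\ell$. Regard 0 as failing and $m+1$ as succeeding. Binary search finds an $i$ such that $i$ fails and $i+1$ succeeds (this needs no monotonicity).

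If $i<m$, we add the chain $S_1Q_2$ of probe $i+1$ to the list. Its span lies in $[a,y_{i+1}]$. In either case, every demand that is still not represented has its top among $y_1,\ldots,y_i$. If $i=0$ or $Q(y_i)$ does not exist, there is no such demand and we are done. Otherwise, we replace $S$ by the chain $Q_1S_2$ of probe $i$, replace $a$ by the minimum of $a$ and the bottom of $Q(y_i)$, and set $y^*=y_i$. By~\eqref{eq:join}, the required properties are preserved. Since probe $i$ failed, the length of $S$ has grown by
$$|Q_1S_2|-|S|=|Q|-|S_1Q_2|>\delta\ell.$$
If now $|S|\ge\ell$, we add $S$ to the list. Its span lies in $[a,z]$, so it represents all remaining demands and we are done. Otherwise, we start the next iteration.

There are at most $1/\delta$ iterations. Each makes $O(g)$ probes of cost $O(g/\delta+g^2)=O(g/\delta)$. An update repairs $O(g^2/\delta)$ lists, so it takes time $O(g^4/\delta^3)=O(\epsilon^{-3}g^7)$.

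\paragraph{Queries.}
Divide the $x$-range of the rectangle into at most $2g$ strips and process them from right to left. We keep the empty chain and, for each threshold $\ell\in[1,2^g]$, the chain with the highest bottom among the chains of length at least $\ell$ that we have found inside the rectangle. To process a strip, we try to extend each kept chain downward by a lookup in each list of the strip. For the empty chain, the bound of the lookup is the upper side of the rectangle.

A lookup loses a factor of at most $\lambda^{3g+1}$ on the part of a chain in its own strip, and keeping one chain per threshold loses a factor of at most $\lambda$ per strip. By induction, for every non-empty chain $C$ inside the rectangle and the first $j$ strips, we keep a chain of length at least $|C|/\lambda^{3g+1+j}$ whose bottom is no lower. The longest chain kept at the end is thus within a factor $\lambda^{6g}\le1+\epsilon$ of the optimum. The runtime is $O(g\cdot(g/\delta)^2\cdot g)=O(\epsilon^{-2}g^6)$.
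\end{proof}

\begin{theorem}\label{theorem:dynamic}
For any $0<\epsilon\le1$, there is a deterministic algorithm for dynamic \textsf{LIS} with approximation factor $1+\epsilon$ and worst-case update time $O(\epsilon^{-3}\log^9n)$, where $n$ is the current length of the array. It can list a subsequence of the reported length in time proportional to that length.
\end{theorem}
\begin{proof}
We use two known results. First, a list of at most $m$ elements can be labeled by increasing integers of magnitude $O(m)$, with $O(\log^2m)$ time and label changes per insertion or deletion in the worst case~\cite{Willard,BFGKM}. Second, suppose that an algorithm preprocesses an array in time $T$ and then handles $G$ operations in worst-case time $T'$ each, where $T,G,T'$ change by at most constant factors over $G$ operations. Then there is a dynamic algorithm with the same approximation factor and worst-case update time $O(T/G+T')$. This is the reduction for block-based algorithms of~\cite[Section 3]{MS}.

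Given an array of length $n$, we label its elements with room for $G=\Theta(n)$ operations, use the labels as $x$-coordinates, and insert the elements into the structure of Lemma~\ref{lemma:dynamic}, with $g=O(\log n)$. This takes time $T=O(n\epsilon^{-3}\log^7n)$. For each operation, we delete the $O(\log^2n)$ affected points, insert them with their new labels, and query the whole plane. Hence $T'=O(\epsilon^{-3}\log^9n)$.
\end{proof}

\section{Erd\H{o}s-Szekeres Partitioning in Time $O(n\log n)$}\label{sec:partition}
We return to the notation of Section~\ref{sec:peeling} and set $\epsilon=h^{-1/4}$. We need two oracles. The first is crude but serves every small box.

\begin{observation}\label{obs:crude}
There is an oracle with ratio $D$ that serves all small boxes and performs $O(N)$ operations in total time $O(Nh)$.
\end{observation}
\begin{proof}
It suffices to return one live point of the box, if there is any. Each $B$-block keeps a pointer into its list of points, and each small box keeps a pointer into its list of blocks. A query advances these pointers past removed points and exhausted blocks. They never move back, so they make $O(Nh)+(N/B)h^{O(1)}$ steps in total.
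\end{proof}

The second oracle is accurate, and it leaves out little when there are few layers.

\begin{lemma}\label{lemma:clusters}
Let $P$ have $H$ layers, with all points live. In time $O(Nh)$, we can discard at most $N/h$ points and build an oracle with ratio $1+O(\epsilon)$ that takes time $O(h)$ per operation and meets the condition of Lemma~\ref{lemma:peeling} with $U=H/(D^3h^2)$.
\end{lemma}
\begin{proof}
Let $s=D^3h^2$ and $E=8Dsh^2$. Divide $P$ into \textit{windows} of $s$ consecutive layers each (the last may have fewer). The \textit{columns} of a window $W$ are the maximal strips with at most $E$ points of $W$, and its \textit{rows} are defined in the same way on the $y$-axis. A \textit{cluster} is the set of points of $W$ in one row or in one column. Every point belongs to two clusters. A \textit{cell} is the set of points of $W$ in the intersection of a row and a column.

If $|W|\le E$, there is a single column and we discard nothing. Otherwise, counting as for blocks, $W$ has at most $1+h|W|/E\le2h|W|/E$ rows, and the same bound holds for its columns. A layer is decreasing, so it meets at most $4h|W|/E$ cells. Therefore $W$ has at most $4sh|W|/E$ non-empty cells. From each cell, we discard the $D$ highest and the $D$ lowest points (all points, if it has at most $2D$). These are at most $8Dsh|W|/E=|W|/h$ points. They still count as points of $P$ in the definition of blocks and boxes.

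We serve a small box if its points of $P$ all belong to one cluster. We claim that this holds for every small box $R=v\times I$ that has a live point $p$ and whose points all belong to one window $W$. The strip $v$ and the column of $p$ are nested. If $v$ lies inside that column, the claim is clear. Otherwise, $v$ strictly contains it, and so $|W|>E$. The cell of $p$ then has $D$ discarded points above $p$ and $D$ below $p$, all in the strip $v$. Since $R$ has at most $D$ points, $p$ among them, $I$ misses the $y$-coordinate of a point from each group. Hence $I$ lies inside the row of $p$, which proves the claim.

It follows that a small box that has a live point and is not served contains points of two windows. In a chain of boxes, every point of a box lies in a lower layer than every point of a later box. So each of the fewer than $H/s$ boundaries between windows is straddled by at most one box of the chain. This gives the bound on $U$.

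For every cluster, we replace the coordinates by their ranks in the cluster and insert its live points into the structure of Lemma~\ref{lemma:dynamic}. Since $g=O(\log E)=O(\log h)$, an operation takes time $O(h^{3/4}\log^7h)=O(h)$. A removed point is deleted from its two clusters. A query for a served box becomes a rectangle query in its cluster after four binary searches. The ratio is $1+\epsilon$, rounded up to a multiple of $1/h$.

Finally, the layers, rows, columns, and cells are found by patience sorting, sorting, and binary search in time $O(Nh)$. To find the served boxes, we record for each $B$-block the clusters that contain all of its points, in total time $O(Nh)$, and then spend time $O(J)$ per small box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:tradeoff}]
Assume first that $n$ exceeds a large absolute constant, and recall that $N<2n$. We make two passes.

In the first pass, we run Lemma~\ref{lemma:peeling} with the oracle of Observation~\ref{obs:crude}, so that $\rho=D$ and $U=0$. We stop as soon as $K_j\le Dhk$. By (i), this outputs $O(n/(hk))$ chains. By (ii), the set $P'$ of the remaining live points has $H\le2D^2hk$ layers.

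In the second pass, we start afresh with $P'$ in the role of $P$ and with the same $N$. We run Lemma~\ref{lemma:peeling} with the oracle of Lemma~\ref{lemma:clusters}, so that $\rho=1+O(\epsilon)$ and $DU\le2k/h$. We stop as soon as $K_j\le k$. By (i), this outputs at most $(1+O(\epsilon))n/k$ chains. By (ii), the remaining live points form at most $(1+O(\epsilon))k$ layers, which we output as antichains. The two passes take time $O(n\log n)$ and cover everything except $O(n/h)$ discarded points.

This already gives a weak version of the theorem, with at most $4k$ antichains and $4n/k$ chains, for all $n$ and all $k>0$. If $n$ is bounded by a constant, we remove longest chains as long as they are longer than $k$, and then output the layers. Otherwise, the two passes output at most $2k$ antichains and $2n/k$ chains and discard at most $n/4$ points. We recurse on those with parameter $k/2$, which by induction adds at most $2k$ antichains and $2n/k$ chains. The total runtime is $O(n\log n)$.

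For the stated bounds, we make the two passes and apply the weak version to the $O(n/h)$ discarded points with parameter $k/\lceil\sqrt h\,\rceil$. This adds only $O(k/\sqrt h)$ antichains and $O(n/(k\sqrt h))$ chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We run the above algorithm with $k=\lceil\sqrt n\,\rceil$ and change only the stopping rule of the second pass. The first pass and the discarded points account for $O(\sqrt{n/h})$ subsequences.

Let $\Sigma=(1+O(\epsilon))n$ be an upper bound on the sum in Lemma~\ref{lemma:peeling}(i) for the second pass, and let $\kappa=\lceil\sqrt{2\Sigma}\,\rceil$. We stop at the first round $t$ with $K_t\le\kappa-t$. This happens for some $t\le\kappa$, since otherwise
$$K_0+\cdots+K_\kappa>\kappa+(\kappa-1)+\cdots+0\ge\Sigma.$$
By Lemma~\ref{lemma:peeling}(ii), the number of chains and layers that the second pass outputs is at most
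$$t+(1+O(\epsilon))K_t+O(k/h)\le(1+O(\epsilon))\kappa+O(k/h)=(1+O(\epsilon))\sqrt{2n}.$$
Since $\epsilon=O(\log^{-1/4}n)$, the theorem follows.
\end{proof}

\appendix
\section{Lower Bounds}\label{sec:lower}
Both lower bounds are known~\cite{BK,GJ}. We include short proofs for completeness.

Let $k=\lfloor\sqrt{2n+1/4}-1/2\rfloor$, the largest integer with $k(k+1)/2\le n$. Consider a sequence that begins with $k$ decreasing runs of lengths $1,2,\ldots,k$, each above the previous one. An increasing subsequence takes at most one element from each run, so $a<k$ of them leave an element in each of the $k-a$ longest runs. A decreasing subsequence meets at most one run. Thus at least $k$ monotone subsequences are needed.

Next, fix a partition of the positions into $t=O(\sqrt n)$ parts. A permutation that is monotone on every part is determined by the direction of each part and by the part that receives each value. So the partition is a correct output for at most $2^tt^n$ permutations. A comparison tree for the problem therefore has depth at least $\log(n!/(2^tt^n))=\frac12n\log n-O(n)$.

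\section{The Exact Bound in Almost Linear Time}\label{sec:exact}
The following is a simple consequence of known tools. Largest unions of chains are found by minimum-cost flow~\cite{Frank}; see~\cite{KP,CGJT} for the combination with fast flow algorithms. On a graph with $m$ edges and polynomially bounded integer demands, capacities, and costs, an exact minimum-cost flow can be computed deterministically in time $m^{1+o(1)}$~\cite{Flow}.

\begin{observation}
Any sequence of $n$ distinct numbers can be deterministically partitioned into at most $k=\lfloor\sqrt{2n+1/4}-1/2\rfloor$ monotone subsequences in time $n^{1+o(1)}$.
\end{observation}
\begin{proof}
Represent each point by an edge of capacity 1 and cost $-1$. For each strip of width at least two, add a directed path with one auxiliary vertex per point of the strip, in the order of increasing $y$. Connect the head of each point of the left child to its auxiliary vertex, and connect the auxiliary vertex of each point of the right child to the tail of that point. Connect a source to all tails, all heads to a sink, and the source to the sink. All added edges have cost 0 and capacity $n+1$. The graph is acyclic and has $O(n\log n)$ edges, and one point reaches another through auxiliary vertices exactly when the two form a chain. Hence a minimum-cost flow of value $a$ gives $a$ chains that cover the largest possible number $c_a$ of points.

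Let $\phi(a)=c_a-\sum_{i=0}^{a-1}(k+1-i)$. Then $\phi(0)=0$ and $\phi(k+1)\le n-(k+1)(k+2)/2<0$. Binary search with $O(\log n)$ flow computations finds an $a\le k$ with $\phi(a)\ge0>\phi(a+1)$, which implies $c_{a+1}-c_a\le k-a$. After we remove $a$ chains that cover $c_a$ points, no chain longer than $k-a$ remains. So the remaining points form at most $k-a$ layers.
\end{proof}

\end{document}
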